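\documentclass[reqno,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\stsys}{\operatorname{stsys}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dis}[1]{|#1|_{x_0}}
\newcommand{\st}[1]{\|#1\|_{st}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{qbdt}[thm]{Quantitative Bounded Distance Theorem}
\newtheorem{margulis}[thm]{Abelian Margulis Inequalities}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short proof of the QBD Theorem]{A Short Proof of the Quantitative Bounded\\
Distance Theorem for $\mathbb{Z}^n$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

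\noindent{\bf Abstract.} Cerocchi and Sambusetti proved that, when $\Z^n$ acts
geometrically on a length space, the displacement of each element agrees with its
stable norm up to an error controlled by $n$, by a bound $D$ on the diameter of the
quotient and by a bound $\Omega$ on the asymptotic volume. We give a short proof of
this theorem, which uses only the Borsuk--Ulam theorem, Cramer's rule and one count
of lattice points. It yields the constant $2(n+1)^2\,n!\,\Omega D^{n+1}$, which is
linear in $\Omega$. An example shows that this is optimal up to a factor depending
only on $n$.

\section{Introduction}

Let $\Gamma=\Z^n$, $n\ge 1$, be a group of isometries of a length space $(X,d)$,
for instance the deck group of a covering of a compact Riemannian manifold. We
write $\Gamma$ additively and regard it as a lattice in $\R^n$. Given a point
$x_0\in X$, the {\em displacement} and the {\em stable norm} of $\gamma\in\Gamma$ are
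$$\dis{\gamma}=d(x_0,\gamma.x_0),\qquad
\st{\gamma}=\lim_{k\to\infty}\frac{\dis{k\gamma}}{k}.$$
The displacement is symmetric and subadditive, so the limit exists and
$\st{\gamma}\le\dis{\gamma}$.

D.~Burago \cite{Bur} discovered that, for periodic metrics on $\R^n$, the
difference of these two functions is bounded. A detailed proof for the homology of
an arbitrary closed Riemannian manifold, with a constant attached to the manifold,
is given by Ammann and L\"oh \cite[\S4]{AL}; for word metrics there is an elementary
argument in \cite{DLM}. Cerocchi and Sambusetti \cite[Theorem 1.1]{CS} treated all
length spaces, and showed that the bound is uniform in three
parameters\footnote{A bound for suitable finite covers of Riemannian tori, without
the third parameter, is stated in \cite{KS}; see however \cite{Zam}, where a gap in
its proof is pointed out.}. The purpose of this note is to give a simpler proof of
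their theorem, which also improves the constant:

\begin{qbdt}\label{QBDT}
Consider a free, properly discontinuous and cocompact isometric action of
$\Gamma=\Z^n$ on a length space $(X,d)$, with $\diam(\Gamma\backslash X)\le D$ and
$\omega(\Gamma,d)\le\Omega$. Then, for every $x_0\in X$ and every $\gamma\in\Gamma$,
$$0\;\le\; d(x_0,\gamma.x_0)-\st{\gamma}\;<\;c(n,D,\Omega)
=2(n+1)^2\,n!\;\Omega D^{n+1}.$$
\end{qbdt}

\noindent Here $\omega(\Gamma,d)$ denotes the {\em asymptotic volume} of the action,
$$\omega(\Gamma,d)=\lim_{R\to\infty}
\frac{\#\{\gamma\in\Gamma : \dis{\gamma}<R\}}{R^n},$$
which is independent of $x_0$. For comparison, the constant
of\,\footnote{Numbering and constants from \cite{CS} refer to the arXiv version.}
\cite[Remark 3.1]{CS} is
$$2^{n^2+6n+10}\,n^2\,(n!)^{n+2}\,D\,(\Omega D^n+1)^{n+4}.$$

Like \cite{CS} and \cite{AL}, we follow Burago's plan: a short path from $x_0$ to
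$2\gamma.x_0$ is cut into a few pieces, which are reassembled into two paths from
$x_0$ to points near $\gamma.x_0$. The difficulty is to make ``near'' uniform. In
\cite{CS} this is done by comparing $d$ with the Euclidean metric on a finite index
subgroup, through three intermediate word metrics and a packing of balls along a
geodesic. The resulting bi-Lipschitz map is then extended to $X$. Its constants
involve the systole, which is removed afterwards by a Margulis-type lemma.

None of these steps is needed here, because of two observations. First, one can cut
a polygonal line with vertices in $\Gamma$ instead of the path itself. Then no map
$X\to\R^n$ and no lower bound on the systole is required, and the error is a
combination of $n$ elements of small displacement, with bounded real coefficients.
Second, among the elements of small displacement one can choose $n$ with
{\em maximal determinant}. In this basis all the others have coordinates in
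$[-1,1]$, by Cramer's rule; this replaces the comparison of word metrics, and the
packing argument with it. The whole proof is in Section \S\ref{secproof}.

The individual tools are classical. Maximizing a determinant is the usual proof of
Auerbach's lemma. Our cutting step is a form of the Burago--Perelman lemma
\cite{Bur}, or of the Hobby--Rice theorem \cite{HR}, and we include its known
derivation from the Borsuk--Ulam theorem (cp.\ \cite{Pin}, \cite{AL}). The lattice
point count, and the use of short coset representatives, go back to
\cite[Lemma 2.3]{CS} and are proved again below.

The same count also gives, in a few lines, the relation found in \cite{CS} between
the asymptotic volume and the {\em stable systole}
$\stsys(\Gamma,d)=\inf_{\gamma\ne0}\st{\gamma}$:

\begin{margulis}[{\cite[Lemma 1.2]{CS}}]\label{margulis}
For an action as in Theorem \ref{QBDT},
$$\frac{2}{n!\,D^{n-1}\,\omega(\Gamma,d)}\;\le\;\stsys(\Gamma,d)\;\le\;
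\frac{2}{\omega(\Gamma,d)^{1/n}}.$$
\end{margulis}

\noindent We prove this in Section \S\ref{secsys}; it plays no role in the proof of
Theorem \ref{QBDT}, and we do not return to the equality cases, for which see
\cite{CS}. In particular, if $\stsys(\Gamma,d)\ge\sigma>0$ we may take
$\Omega=(2/\sigma)^n$ in Theorem \ref{QBDT}, and we get
\begin{equation}\label{eqsigma}
d(x_0,\gamma.x_0)-\st{\gamma}<2^{n+1}(n+1)^2\,n!\;D\,(D/\sigma)^n .
\end{equation}
Finally, in Section \S\ref{secex} we show that both Theorem \ref{QBDT} and
\eqref{eqsigma} are sharp up to factors depending only on the rank.

\section{The QBD Theorem}\label{secproof}

Fix $x_0\in X$ and $\eps>0$, and set
$$r=2D+3\eps,\qquad \Sigma=\{s\in\Gamma : \dis{s}\le r\},\qquad
V=n!\,\Omega\,(r/2)^n .$$
We start with the usual approximation of a path by orbit points.

\begin{lem}\label{chain}
For every $\gamma\in\Gamma$ there are $g_0=0,g_1,\dots,g_k=\gamma$ in $\Gamma$,
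$k\ge1$, such that:

\noindent (i) $g_i-g_{i-1}\in\Sigma$ for all $i$; in particular, $\Sigma$ generates
$\Gamma$;

\noindent (ii) $\sum_{j=1}^{n+1}\dis{g_{m_j}-g_{m_{j-1}}}\le\dis{\gamma}+nr$ for all
integers $0=m_0\le\dots\le m_{n+1}=k$.
\end{lem}

\noindent\textbf{Proof.} Take a path from $x_0$ to $\gamma.x_0$ of length at most
$\dis{\gamma}+\eps$, and divide it by points $y_0=x_0,y_1,\dots,y_k=\gamma.x_0$ into
arcs of length at most $\eps$. Choose $g_i\in\Gamma$ with
$d(y_i,g_i.x_0)\le D+\eps$, taking $g_0=0$ and $g_k=\gamma$. Since
$\dis{g-h}=d(g.x_0,h.x_0)$, the triangle inequality gives (i). It also bounds the
sum in (ii) by the length of the path plus $2(D+\eps)$ for each of
$m_1,\dots,m_n$, and $\eps+2n(D+\eps)\le nr$. \hfill$\Box$

\begin{lem}\label{index}
If $e_1,\dots,e_n\in\Gamma$ are linearly independent, then
$$|\det(e_1,\dots,e_n)|\le\frac{n!}{2^n}\;\Omega\;\dis{e_1}\cdots\dis{e_n}.$$
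\end{lem}

\noindent\textbf{Proof.} The left-hand side is the index $N$ of
$\langle e_1,\dots,e_n\rangle$ in $\Gamma$. Choose coset representatives
$w_1,\dots,w_N$, and let $M=\max_l\dis{w_l}$. The elements
$$w_l+\sum_i a_ie_i,\qquad\text{with } a\in\Z^n \text{ and }
\sum_i|a_i|\,\dis{e_i}<R-M,$$
are distinct and have displacement less than $R$. As $R\to\infty$, the number of
admissible vectors $a$ is asymptotic to the volume of the cross-polytope containing
them, hence to $2^nR^n/(n!\prod_i\dis{e_i})$. Therefore
$\Omega\ge N\,2^n/(n!\prod_i\dis{e_i})$. \hfill$\Box$

\begin{lem}\label{norm}
We have $V\ge1$, and there is a norm $\|\cdot\|$ on $\R^n$ such that:

\noindent (i) $\|s\|\le1$ for all $s\in\Sigma$;

\noindent (ii) $\dis{\gamma}\le nr\,\|\gamma\|+(n+1)(V-1)\,r$ for all
$\gamma\in\Gamma$.
\end{lem}

\noindent\textbf{Proof.} The determinants of $n$-tuples of elements of $\Sigma$ are
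integers. They are at most $V$ in absolute value by Lemma \ref{index}, and they do
not all vanish since $\Sigma$ generates $\Gamma$. Choose $e_1,\dots,e_n\in\Sigma$
maximizing $N=|\det(e_1,\dots,e_n)|$, so that $1\le N\le V$, and define
$$\Big\|\sum_i a_ie_i\Big\|=\max_i|a_i| .$$
By Cramer's rule, the $i$-th coordinate of $s\in\Sigma$ is
$\pm\det(e_1,\dots,e_{i-1},s,e_{i+1},\dots,e_n)/N$. Thus (i) follows from the
maximality of $N$.

Let $\cZ=\langle e_1,\dots,e_n\rangle$. The Cayley graph of $\Gamma/\cZ$ with
respect to the symmetric set $\Sigma$ is connected and has $N$ vertices. So any
$\gamma\in\Gamma$ can be written as $\gamma=w+z$, where $z\in\cZ$ and $w$ is a sum
of at most $N-1$ elements of $\Sigma$. Then $\dis{w}\le(N-1)r$, and $\|w\|\le N-1$
by (i). As $z$ has integer coordinates,
$$\dis{z}\le nr\,\|z\|\le nr\,(\|\gamma\|+N-1).$$
Adding the bounds for $\dis{w}$ and $\dis{z}$ gives (ii). \hfill$\Box$

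\subsection{Conclusion of the proof of Theorem \ref{QBDT}.}
We use the Borsuk--Ulam theorem in the following form \cite[Theorem 2.1.1]{Mat}:
{\em every continuous odd map from the unit sphere $S^n\subset\R^{n+1}$ to $\R^n$
has a zero.}

Let $\gamma\in\Gamma$, and let $g_0=0,\dots,g_k=2\gamma$ be given by Lemma
\ref{chain} applied to $2\gamma$. Let $p:[0,k]\to\R^n$ be the polygonal line with
$p(i)=g_i$, affine on each $[i-1,i]$. It is $1$-Lipschitz for the norm of Lemma
\ref{norm}. For $u\in S^n$ put $t_0=0$, $t_j=k(u_1^2+\dots+u_j^2)$ and
$$\Phi(u)=\sum_{j=1}^{n+1}\sgn(u_j)\,\big(p(t_j)-p(t_{j-1})\big).$$
The $j$-th term has norm at most $ku_j^2$, so it is continuous also where $u_j=0$.
Since $\Phi$ is odd, it vanishes at some $u$. We thus obtain
$0=t_0\le\dots\le t_{n+1}=k$ and signs $\eta_j=\pm1$ (arbitrary if $u_j=0$) with
\begin{equation}\label{eqcut}
\sum_{j=1}^{n+1}\eta_j\,\big(p(t_j)-p(t_{j-1})\big)=0 .
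\end{equation}

Round each $t_j$ to the nearest integer $m_j=\lfloor t_j+\frac12\rfloor$, and set
$$\gamma_+=\sum_{\eta_j=1}(g_{m_j}-g_{m_{j-1}}),\qquad
\gamma_-=\sum_{\eta_j=-1}(g_{m_j}-g_{m_{j-1}}).$$
Then $\gamma_++\gamma_-=2\gamma$, and
$\dis{\gamma_+}+\dis{\gamma_-}\le\dis{2\gamma}+nr$ by Lemma \ref{chain}(ii).
The vector $\gamma_+-\gamma_-$ is obtained from the left-hand side of \eqref{eqcut}
by replacing $p(t_j)$ with $p(m_j)$ for $j=1,\dots,n$. Each of these $n$ points
occurs twice and moves by at most $\frac12$, so $\|\gamma_+-\gamma_-\|\le n$. Hence
$$\delta=\gamma_+-\gamma=\gamma-\gamma_-=\tfrac12(\gamma_+-\gamma_-)$$
is an element of $\Gamma$ with $\|\delta\|\le n/2$. As
$\gamma=\gamma_+-\delta=\gamma_-+\delta$, Lemma \ref{norm}(ii) yields
$$2\dis{\gamma}\le\dis{\gamma_+}+\dis{\gamma_-}+2\dis{\delta}
\le\dis{2\gamma}+(n+1)(n+2V-2)\,r .$$

Now let $\eps\to0$, so that $r\to2D$ and $V\to V_0=n!\,\Omega D^n\ge1$. With
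$c_0=2(n+1)(n+2V_0-2)D$, we have proved that
$$\dis{\gamma}-c_0\le\tfrac12\big(\dis{2\gamma}-c_0\big)
\qquad\text{for all }\gamma\in\Gamma .$$
By iteration, $\dis{\gamma}-c_0\le2^{-q}(\dis{2^q\gamma}-c_0)$ for all $q\ge 1$, and
the right-hand side tends to $\st{\gamma}$. So
$0\le\dis{\gamma}-\st{\gamma}\le c_0$. Finally, $V_0\ge1$ implies $D>0$ and
$n+2V_0-2<(n+1)V_0$, whence $c_0<2(n+1)^2V_0D=c(n,D,\Omega)$. \hfill$\Box$

\begin{rmk}
The argument does not use minimizing geodesics, nor the fact that $\st{\cdot}$ is a
norm. It also works with $\liminf$ in place of $\lim$ in the definition of
$\omega(\Gamma,d)$.
\end{rmk}

\section{Asymptotic volume versus stable systole}\label{secsys}

We keep the notation of \S\ref{secproof}, and write $\omega=\omega(\Gamma,d)$ and
$\sigma=\stsys(\Gamma,d)$.

\subsection{Proof of \ref{margulis}, lower bound.}
Let $\gamma\ne0$. Since $\Sigma$ spans $\R^n$, there are $e_2,\dots,e_n\in\Sigma$
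such that $\gamma,e_2,\dots,e_n$ are linearly independent. For $k\ge1$, Lemma
\ref{index} with $\Omega=\omega$ gives
$$k\le|\det(k\gamma,e_2,\dots,e_n)|\le\frac{n!}{2^n}\;\omega\,r^{n-1}\,
\dis{k\gamma}.$$
Divide by $k$, then let $k\to\infty$ and $\eps\to0$. We find
$2\le n!\,\omega D^{n-1}\st{\gamma}$. \hfill$\Box$

\subsection{Proof of \ref{margulis}, upper bound.}
This is the pigeonhole proof of Minkowski's convex body theorem. If
$\gamma\ne\gamma'$ are congruent modulo $k\Gamma$, then
$$\dis{\gamma}+\dis{\gamma'}\ge\st{\gamma-\gamma'}\ge k\sigma .$$
So at most $k^n$ elements have displacement less than $k\sigma/2$. Since
$\sigma>0$ by the lower bound, letting $k\to\infty$ gives $\omega\le(2/\sigma)^n$.
\hfill$\Box$

\section{An example}\label{secex}

It is shown in \cite[\S4]{CS} that the constant must depend on each of $n$, $D$ and
$\Omega$. The following variant of \cite[Example 4.1]{CS} gives its order of growth.

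\begin{exmp}{\em Actions with error proportional to the asymptotic volume.}

\noindent Fix $n\ge1$, $D>0$ and an even integer $m\ge2$. Let
$s=(m^{-1},m^{-2},\dots,m^{-n})$ and $\Gamma=\Z^n+\Z s\subset\R^n$. This is a lattice
of rank $n$, and $\Gamma/\Z^n$ is cyclic of order $m^n$. Let $(X,d)$ be the Cayley
graph of $\Gamma$ for the generating set formed by $s$ and the standard basis of
$\Z^n$, with edges of length $D$, and let $x_0=0$. Then:

\vspace{1mm}
\noindent (i) $\diam(\Gamma\backslash X)=D$, as the quotient is a bouquet of
$n+1\ge2$ circles of length $D$.

\vspace{1mm}
\noindent (ii) $\st{\cdot}=D\|\cdot\|_1$ and $\omega(\Gamma,d)=2^nm^n/(n!\,D^n)$.
Indeed, all generators have $\ell^1$-norm at most $1$, so
$\dis{\gamma}=D\|\gamma\|_1$ on $\Z^n$. Hence $\dis{\gamma}-D\|\gamma\|_1$ is
bounded on $\Gamma$, which has covolume $m^{-n}$.

\vspace{1mm}
\noindent (iii) $\stsys(\Gamma,d)\ge\sigma:=D/m$. Indeed, let $0<j<m^n$ and let
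$m^a$ be the largest power of $m$ dividing $j$. Then the $(a+1)$-th coordinate of
$js$ is at distance at least $1/m$ from $\Z$.

\vspace{1mm}
\noindent (iv) $\gamma=(0,\dots,0,\frac12)$ is congruent to $\frac{m^n}{2}s$ modulo
$\Z^n$. So $\gamma\in\Gamma$, and any word representing it contains at least $m^n/2$
letters $\pm s$. Thus $\dis{\gamma}\ge m^nD/2$, while $\st{\gamma}=D/2$.

\vspace{1mm}
\noindent Consequently,
$$\dis{\gamma}-\st{\gamma}\;\ge\;\frac{m^nD}{4}
\;=\;\frac{n!\;\omega(\Gamma,d)\,D^{n+1}}{2^{n+2}}
\;=\;\frac{D}{4}\Big(\frac{D}{\sigma}\Big)^n .$$
Since $m$ can be arbitrarily large, the exponents of $\Omega$ in Theorem \ref{QBDT}
and of $D/\sigma$ in \eqref{eqsigma} cannot be lowered. On these examples,
$c(n,D,\omega(\Gamma,d))$ exceeds the actual error by a factor of at most
$2^{n+3}(n+1)^2$.
\end{exmp}

\end{document}
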